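# Band-edge modes and the strength of wave interactions in weakly disordered chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-disorder behavior of the overlap integrals that couple four normal modes of a nonlinear disordered chain. We prove that, as the disorder strength $W$ tends to zero, i) the sum of the absolute overlap integrals per mode is asymptotic to $96\sqrt2\,\pi\,W^{-2}\ln^2W$, ii) their average within a localization volume is of order $W^4\ln^2W$, and iii) the leading term comes from quadruplets with one mode close to a band edge. This excludes both asymptotic laws proposed by Krimer and Flach, $W^{3.4}$ and $W^4|\ln W|$.

## I. Introduction

A random potential localizes every normal mode of a one-dimensional lattice. A cubic nonlinearity, or a contact interaction between quantum particles, couples these modes through overlap integrals of four eigenvectors. Their mean absolute value $\langle I\rangle$ within a localization volume enters estimates of wave packet spreading and of two-particle localization.

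The dependence of $\langle I\rangle$ on $W$ has remained unsettled. Shepelyansky and Imry [2] assumed random signs, which gives $W^3$. Ponomarev and Silvestrov [3] argued that approximate momentum conservation produces overlaps of order $\xi^{-2}/|\Delta k|$, where $\xi\sim W^{-2}$ is the localization length and $\Delta k$ the momentum mismatch. They explicitly left out the band edges. Krimer and Flach [1] fitted numerical data by $W^{3.4}$, close to an earlier fit [4]. They also obtained $W^4|\ln W|$ by extrapolating perturbation theory for a finite chain, and left the choice between the two laws open. Later studies [5–7] are numerical or heuristic. We know of no rigorous determination of even the exponent.

Here we obtain the asymptotics for the infinite chain, and find that neither law holds. Modes at distance $k$ in wave number from a band edge make up a fraction of order $k$ of all modes, but their mean overlaps are larger by a factor $1/k$. The sum over $k$ produces a second logarithm. It is cut off at the edge scale $k\sim W^{2/3}$ of Derrida and Gardner [8]. A related dominance of edge states, for the mean inverse participation ratio, was observed by Luck [9].

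The proof uses a quantitative form of the Kunz–Souillard method [10] and the Fourier-tail picture of [3]. The Brownian shape of eigenvectors in Sec. III C is known from [11], and moments of eigenvector amplitudes are discussed in [12]. We derive the versions that we need.

## II. Disordered Schrödinger chain

Let
$$i\dot\psi_l=\epsilon_l\psi_l+\beta|\psi_l|^2\psi_l-\psi_{l+1}-\psi_{l-1},\qquad l\in\mathbb Z,$$
with independent $\epsilon_l$ uniform on $[-W/2,W/2]$. The linear part $H$ almost surely has a complete orthonormal set of real, exponentially decaying eigenvectors $A_\nu$ with simple eigenvalues $\lambda_\nu$ [10]. Their centers are $X_\nu=\sum_l lA_{\nu,l}^2$, and the overlap integrals are
$$I_{\nu_1\nu_2\nu_3\nu_4}=\sum_lA_{\nu_1,l}A_{\nu_2,l}A_{\nu_3,l}A_{\nu_4,l}.$$

The average over modes is $\mathbb M[F]=\mathbb E\sum_\nu A_{\nu,0}^2F_\nu$. If $g_{\nu,l}\ge0$ is covariant under translations, shifting $l$ to the origin gives
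$$\mathbb M\Big[\sum_l g_{\nu,l}\Big]=\mathbb E\sum_\nu g_{\nu,0}.\tag{1}$$
The total coupling per mode is
$$S=\mathbb M\Big[\sum_{\nu_2,\nu_3,\nu_4}|I_{\nu\nu_2\nu_3\nu_4}|\Big].$$
It needs no spatial cutoff and plays the role of $V^3\langle I\rangle$ in [1]. If $N_V$ is the number of centers in $[0,V)$, the average within a volume $V$ is
$$\langle I\rangle_V=\frac{1}{\mathbb EN_V^4}\ \mathbb E\sum_{X_{\nu_1},\dots,X_{\nu_4}\in[0,V)}|I_{\nu_1\nu_2\nu_3\nu_4}|.$$

Put $\sigma=W/\sqrt{12}$ and $\Lambda=\ln(1/\sigma)$. For $0<\alpha<2/3$ let $\mathcal E_\alpha$ be the set of modes with $1-\lambda_\nu^2/4\le\sigma^{2\alpha}$. Let $S_\alpha$ be the part of $S$ due to quadruplets that contain such a mode.

**Theorem.** *As $W\to0$,*
$$S=\big(96\sqrt2\,\pi+o(1)\big)\frac{\ln^2W}{W^2},\qquad \frac{S_\alpha}{S}\to\Big(1-\frac{3\alpha}2\Big)^2.\tag{2}$$
*For every fixed $v>0$ and $V=\lceil v/W^2\rceil$ there are positive constants $c_v,C_v$ such that, for small $W$,*
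$$c_vW^4\ln^2W\le\langle I\rangle_V\le C_vW^4\ln^2W.\tag{3}$$

The localization volume measured in [1] corresponds to $v\approx330$.

*Conventions.* We write $\|\cdot\|_p$ for the $L^p$ norm over the disorder. Estimates hold for each fixed $p\ge2$ and small $\sigma$, with constants $c,C$ that may depend on $p$. A quantity is *negligible* if it is $O(\sigma^D)$ for every $D$. The map $A_l\to(-1)^lA_l$, $\epsilon\to-\epsilon$, $\lambda\to-\lambda$ preserves the overlaps, so we often treat only the lower half of the spectrum.

Inside the band we write $\lambda=-2\cos k$ with $0<k<\pi$. Put $\kappa_0=\Lambda\sigma^{2/3}$. A mode is *regular* if $|\lambda_\nu|<2$ and $\sin k_\nu\ge\kappa_0$. It is a *tail* mode if $|\lambda_\nu|>2+\kappa_0^2$. The remaining modes form the two *rims*. A wave number is *generic* if $|\sin2k|\ge\sigma^{1/10}$. Changing this threshold by a constant factor affects nothing below.

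## III. Properties of normal modes

### A. Local amplitudes and mode counting

Choose a reference wave number $k$ and write $\lambda=-2\cos k+\zeta$. Represent a real solution by complex numbers $z_l$ with $u_l=\operatorname{Re}z_l$ and $u_{l-1}=\operatorname{Re}(z_le^{-ik})$. Then
$$z_{l+1}=e^{ik}(z_l-ib_l\operatorname{Re}z_l),\qquad b_l=\frac{\epsilon_l-\zeta}{\sin k}.\tag{4}$$
Thus $z_l=e^{ikl}B_lz_0$, where $B_l$ is a real-linear map of determinant one. For a mode we write $z_l=R_{\nu,l}e^{i\theta_{\nu,l}}$. Nearby choices of $k$ give comparable amplitudes. Set $K_\ell(q)=\min\{\ell,\ 1/\operatorname{dist}(q,2\pi\mathbb Z)\}$.

**Lemma 1.** *Let $B_l$ be a tensor product of at most four such maps, with parameters $k_j,\zeta_j$. Suppose $\sigma\sqrt\ell\le\rho\sin k_j$ with $\rho=O(1)$, and let $\sup$ run over $|\zeta_j|\le\rho\ell^{-1}\sin k_j$. Then*
$$\Big\|\sup\max_{l\le\ell}\|B_l-1\|\Big\|_p\le C\rho,\tag{5}$$
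$$\Big\|\sup\big\|\textstyle\sum_{0\le l<\ell}e^{iql}(B_l-1)\big\|\Big\|_p\le C\rho K_\ell(q),\tag{6}$$
$$\Big\|\sup\big\|\textstyle\sum_{0\le l<\ell}\epsilon_le^{iql}(B_l-1)\big\|\Big\|_p\le C\rho\,\sigma\sqrt\ell.\tag{7}$$

*Proof.* Fix complex $\zeta_j$ of at most twice the allowed modulus. Then $B_{l+1}=(1+D_l)B_l$ with independent $D_l$, where $\|D_l\|\le C\rho\ell^{-1/2}$ and $\|\mathbb ED_l\|\le C\rho/\ell$. For deterministic $|c_l|\le1$ and $n\le\ell$, Burkholder's inequality gives
$$\Big\|\max_{j\le n}\big\|\textstyle\sum_{l<j}c_lD_lB_l\big\|\Big\|_p^2\le\dfrac{C\rho^2}{\ell}\sum_{l<n}\|B_l\|_p^2.$$
Taking $c_l=1$ and using Gronwall's inequality bounds the right side by $C\rho^2$. This gives (5).

The sum in (6) equals $\sum_jD_jB_j\sum_{j<l<\ell}e^{iql}$, and the inner sum is $O(K_\ell(q))$. The sum in (7) is a martingale, so Burkholder's inequality applies again. All these expressions are polynomials in the $\zeta_j$, and Cauchy's formula supplies the suprema. ∎

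For $\sin k\ge\kappa_0$ put $\ell_k=\lceil\sigma^{-2}\sin^2k\rceil$. The *cell* at $k$ consists of the modes with $|k_\nu-k|\le1/\ell_k$, and its associated length is $\ell=\ell_k$. Each rim also counts as one cell, with reference $\sin k=\kappa_0$ and length $\ell=\lceil1/\kappa_0\rceil$. For every cell, Lemma 1 applies and $\ell\sin k\ge1$.

**Lemma 2.** *For every cell, $M_l=\sum_{\nu\in\rm cell}R_{\nu,l}^2$ satisfies $\|M_l\|_p\le C/\ell$.*

*Proof.* By stationarity it suffices to treat $M_0$. Let $\Theta$ be the supremum of $\|B_l\|$ over the energies of the cell and $0\le l\le\ell+1$. Let $u$ be a solution at an energy $\lambda'$ of the cell, with $z_0=1$ or $z_0=i$.

For one of these two choices, the Wronskian $\omega_l=A_{\nu,l-1}u_l-A_{\nu,l}u_{l-1}$ has $|\omega_0|\ge R_{\nu,0}\sin k/\sqrt2$. Also
$$|\omega_{l+1}-\omega_l|\le|\lambda_\nu-\lambda'|\,\Theta^2R_{\nu,0}.$$
Take tent-shaped weights $\chi_l$ on $[1,\ell]$ with sum one. If $|\lambda_\nu-\lambda'|\le\sin k/(4\ell\Theta^2)$, then $|\sum_l\chi_l\omega_l|\ge R_{\nu,0}\sin k/3$.

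This sum equals $\sum_lA_{\nu,l}f_l$ with $f_l=\chi_{l+1}u_{l+1}-\chi_lu_{l-1}$. Since $|u_{l+1}-u_{l-1}|\le2\Theta\sin k$ and $\ell\sin k\ge1$, we have $\|f\|^2\le C\Theta^2\sin^2k/\ell$. By Bessel's inequality these modes contribute at most $C\Theta^2/\ell$ to $M_0$. The cell is covered by $C\Theta^2$ such energy intervals. Hence $M_0\le C\Theta^4/\ell$, and (5) finishes the proof. ∎

*Counting modes.* With $\zeta=0$, Eq. (4) gives $\theta_{l+1}-\theta_l=k-b_l\cos^2\theta_l+O(b_l^2)$. The integrated density of states is the mean phase increment divided by $\pi$ [13]. Therefore
$$\mathbb M[1_{\lambda_\nu\le-2\cos k}]=k/\pi+O(\sigma^2/\sin^2k)\qquad(\sin k\ge\kappa_0).\tag{8}$$

For the rims and tails, cut the lattice into blocks of length $m=\lfloor1/\kappa_0\rfloor$ with a uniformly random offset. Call a block bad if a partial sum of its $\epsilon_l$ exceeds $\kappa_0/8$ in modulus. By Hoeffding's maximal inequality this has probability at most $2e^{-c\Lambda^3}$. On any other block, summation by parts gives
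$$\Big|\sum\epsilon_lf_l^2\Big|\le\frac{\kappa_0}8\Big(\frac{\|f\|^2}m+4\|f\|\|\nabla f\|\Big)\le\tfrac12\|\nabla f\|^2+\tfrac12\kappa_0^2\|f\|^2.$$
Hence $\lambda_\nu+2\ge\frac12\|\nabla A_\nu\|^2-\frac12\kappa_0^2-t_\nu$, where $t_\nu$ is the squared norm of $A_\nu$ on bad blocks. By (1), $\mathbb M[t_\nu]$ is negligible. Together with Lemma 2 this shows that
$$\mathbb M[1_{\rm tail}]\text{ is negligible},\qquad \mathbb M\big[1_{\rm lower\ rim}(\kappa_0^2+\|\nabla A_\nu\|^2)\big]\le C\kappa_0^3.\tag{9}$$

### B. Localization length

**Lemma 3.** *If $\max(1-\lambda^2/4,\sigma^{4/3})\le\kappa^2$ on an open energy set $\Delta$, then*
$$\mathbb E\sum_{\lambda_\nu\in\Delta}|A_{\nu,0}A_{\nu,n}|\le C\sigma^{-1}e^{-c\sigma^2|n|/\kappa^2}.\tag{10}$$
*For the cell at a generic $k$ the bound improves to $C\ell_k^{-1}e^{-c|n|/\ell_k}$.*

*Proof. Reduction to an operator.* We may assume $n\ge0$ and $|\lambda|\le3$. Work first on $[-N,N]$. The ratios $x_l=u_{l-1}/u_l$ of the left Dirichlet solution obey $x_{l+1}=1/(\epsilon_l-\lambda-x_l)$. Let $y_n$ be the corresponding ratio from the right, and let $r$ be the density of $\epsilon_l$.

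The eigenvalue condition is $\epsilon_n=\lambda+x_n+y_n$, and $\partial\lambda_\nu/\partial\epsilon_n=A_{\nu,n}^2$. Changing variables from $\epsilon_n$ to $\lambda$ turns the left side of (10) into
$$\int_\Delta\mathbb E\big[|x_1\cdots x_n|\,r(\lambda+x_n+y_n)\big]d\lambda\le\int_\Delta\|p_{x_0}\|_{L^2}\,\|\mathcal T^n\|\,\|p_{y_n}\|_{L^2}\,d\lambda.\tag{11}$$
Here $p_{x_0},p_{y_n}$ are probability densities, $\mathcal T=\mathbb EU_\epsilon$, and
$$U_\epsilon f(x)=|\epsilon-\lambda-x|^{-1}f\big(1/(\epsilon-\lambda-x)\big)$$
is unitary on $L^2(\mathbb R)$. Bounds on (11) pass to $N=\infty$ by Fatou's lemma and lower semicontinuity of total variation on open sets.

After one step the density of $x_l$ is at most $1/(Wx^2)$. For $|x_{l+1}|\le1/10$ one has $|x_l|\ge1/(2|x_{l+1}|)$, so after a second step
$$p(x)\le C\sigma^{-1}(1+x^2)^{-1}.\tag{12}$$
In particular $\|p\|_{L^2}^2\le C/\sigma$.

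*An uncertainty principle.* Let $\mathcal Jf(x)=|x|^{-1}f(-1/x)$, and let $\Pi_a$ project on frequencies in $[-a,a]$. We claim that $\rho_0=\|\Pi_1\mathcal J\Pi_1\|<1$.

Otherwise there are band-limited unit vectors with $\|\mathcal Jf_j-g_j\|\to0$. They are uniformly bounded and equicontinuous. They are also tight, because $\mathcal J$ exchanges neighborhoods of $0$ and $\infty$. A subsequence therefore converges to nonzero entire functions with $g=\mathcal Jf$. The identity $g(x)=f(-1/x)/x$ continues analytically from $x>0$ to $x<0$, where it contradicts $g=\mathcal Jf$.

*Decay of $\mathcal T^n$.* Take $\lambda\le0$, with $k=0$ if $\lambda\le-2$. Put $m=\max\{1,\lfloor\min(1/k,\sigma^{-2/3})\rfloor\}$. The $m$-step map has the form
$$x\mapsto a+\frac1{d^2(a'-x)},\qquad d=\det(H_{[1,m-1]}-\lambda).$$
So $U=U_{\epsilon_0}\cdots U_{\epsilon_{m-1}}$ equals $\mathcal J$ up to translations and a rescaling by $|d|$. With $\Pi=\Pi_{m/4}$, it follows that $\|\Pi U\Pi\|\le\rho_0$ whenever $|d|\ge m/4$.

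This event has probability at least $c$. For $m=1$ we have $d=1$. Otherwise $d_0=\mathbb Ed$ is the free determinant, and $d_0\ge m/2$. The free resolvent $G$ on $[1,m-1]$ is positive definite with $G_{ll}\le Cm$. Expanding $d=d_0\det(1+G\epsilon)$ and using Hadamard's inequality,
$$\mathbb Ed^2\le d_0^2\prod_l(1+\sigma^2G_{ll}^2)\le Cd_0^2.$$
The Paley–Zygmund inequality gives the claim.

Now let $\|f\|=1$, $f_j=\mathcal T^jf$ and $D=1-\|f_{2m}\|^2$. The operator $\mathcal T$ is $U_0$ followed by convolution with $r$. Hence
$$\|f_{j-1}\|^2-\|f_j\|^2\ge c\sigma^2m^2\|(1-\Pi)f_j\|^2.\tag{13}$$
For $j\le m$ we have $\mathbb E\|Uf_j-f_{j+m}\|^2=\|f_j\|^2-\|f_{j+m}\|^2\le D$. Some realization with $|d|\ge m/4$ therefore has $\|Uf_j-f_{j+m}\|\le C\sqrt D$, which gives
$$\sqrt{1-D}\le\rho_0+C\sqrt D+\|(1-\Pi)f_j\|+\|(1-\Pi)f_{j+m}\|.$$
Either $D\ge c$, or the last two terms sum to at least $c$ for every $j\le m$, and we can sum (13). In both cases $D\ge c\sigma^2m^3$. Thus $\|\mathcal T^n\|\le Ce^{-c\sigma^2m^2n}$, which proves (10).

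*The prefactor for generic $k$.* Take $\zeta=0$ and put $\bar b=\sigma/\sin k$. By (4),
$$|z_{l+1}/z_l|^2=1-b_l\sin2\theta_l+b_l^2\cos^2\theta_l.\tag{14}$$
The conditional mean of its inverse is $1-\frac12\bar b^2(\cos2\theta_l+\cos4\theta_l)+O(\bar b^3)$. Choose a trigonometric polynomial $g$ with
$$g(\theta+k)-g(\theta)=\tfrac12(\cos2\theta+\cos4\theta),\qquad\|g\|_{C^1}\le C\sigma^{-1/10}.$$
Then the mean of $|z_l|^{-2}(1+\bar b^2g(\theta_l))$ changes by a factor $1+O(\sigma^{13/5})$ per step. Uniformly in the initial phase,
$$\mathbb E|z_0/z_n|^2=1+o(1)\qquad(n\le\sigma^{-9/4}).\tag{15}$$

The same computation applies to the inverse maps. Their factor $|z_0/z_n|^2$ is the density of the final phase relative to a uniform initial phase. Since $x=\cos k+\sin k\tan\theta$, a chain started from a uniform phase has $\|p\|_{L^2}^2\le C/\sin k$ after $n=\lfloor\sigma^{-9/4}\rfloor$ steps.

Run this chain $x'$ alongside the last $n$ steps of the Dirichlet chain $x$, with the same potential. Then
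$$|x_j-x_j'|=|x_0-x_0'|\prod_{i=1}^j|x_ix_i'|,\qquad \mathbb E\frac{|x_1\cdots x_j|}{\sqrt{1+x_j^2}}\le C\sigma^{-1/2}\|\mathcal T^j\|,$$
and the second bound also holds for $x'$. By (12) and Markov's inequality, $|x_{n-1}-x'_{n-1}|$ is negligible outside an event of negligible probability.

The conditional laws after one more step differ in total variation by at most $|x_{n-1}-x'_{n-1}|/W$. So the two densities are negligibly close in $L^1$, and by (12) also in $L^2$. A cell has energy width $O(\sin k/\ell_k)$, and (11) gives the improved bound. ∎

### C. Sums of amplitudes

**Lemma 4.** *For the cell at a generic $k$,*
$$\Big\|\sum_{\nu\in\rm cell}R_{\nu,0}A_{\nu,l}^2\Big\|_p\le C\ell_k^{-3/2}e^{-c|l|/\ell_k}.\tag{16}$$
*For a window of generic wave numbers of width $w\ge1/\ell_k$, on which the sine is comparable to $\sin k$,*
$$\Big\|\sum_{\nu\in\rm window}R_{\nu,0}\Big\|_p\le Cw\,\sigma^{-1}\sin k.\tag{17}$$
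*With an extra factor $\Lambda^4$, (17) also holds for non-generic regular windows, and for the rims with $w=\sin k=\kappa_0$.*

*Proof.* Put $Q_l=\sum_{\rm cell}R_{\nu,0}|A_{\nu,l}|\le(M_0M_l)^{1/2}$. The sum in (16) is at most $M_l^{1/2}Q_l$.

For generic $k$ choose $j\le C/\sin k$ with $|\sin kj|\ge1/2$. By (5), outside an event of negligible probability, $R_{\nu,0}\le C(|A_{\nu,0}|+|A_{\nu,j}|)$ throughout the cell. In all cases $R_{\nu,0}\le C(|A_{\nu,0}|+|A_{\nu,-1}|)/\sin k$, which controls the exceptional event by (10) and Cauchy–Schwarz. Lemma 3 thus gives $\mathbb EQ_l\le C\ell_k^{-1}e^{-c|l|/\ell_k}$. Interpolation with Lemma 2 proves (16). Summing over $l$ and over cells proves (17).

For the other cells use (10). After interpolation its polynomial prefactor costs a factor $\Lambda$ in the sum over $l$. On a rim the decay length in (10) is $O(\Lambda^3\ell)$, which costs a further $\Lambda^3$. ∎

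Similarly, $\sum_\nu|A_{\nu,0}|\le\sum_l\sum_\nu|A_{\nu,0}A_{\nu,l}|$, and each inner sum is at most one. By (9) and (10),
$$\Big\|\sum_\nu|A_{\nu,0}|\Big\|_p\le C\sigma^{-3},\qquad\Big\|\sum_{\rm tail}|A_{\nu,0}|\Big\|_p\text{ is negligible}.\tag{18}$$
By (1) and Hölder's inequality, quadruplets containing a tail mode contribute negligibly to $S$. We discard tail modes from now on.

The next lemma is a law of large numbers for amplitudes and phases.

**Lemma 5.** *Let $h:\mathbb R\to[0,1]$ be Lipschitz, let $n\in\mathbb Z$, and let $\sigma^2\ll w\ll1$. Uniformly for $k$ in compact subsets of $(0,\pi)\setminus\{\pi/2\}$,*
$$\frac\sigma w\sum_{|k_\nu-k|\le w/2}R_{\nu,0}\,h(\sigma^2X_\nu)\,e^{2in\theta_{\nu,0}}\longrightarrow\delta_{n0}\,a_h(k)\quad\text{in }L^p.\tag{19}$$
*The function $a_h$ is continuous, and it is positive if $h(0)>0$. For $h\equiv1$ it equals $\sqrt{2\pi}\sin k$.*

*Proof.* We may use $k_\nu$ itself as the reference wave number, since this changes $z_0$ by a relative error $O(w)$. With $\varphi(t)=(1-|t|)_+$ define
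$$Z_n(k)=\sigma^{-1}\sum_\nu\varphi\Big(\frac{k_\nu-k}{\sigma^2}\Big)R_{\nu,0}\,h(\sigma^2X_\nu)\,e^{2in\theta_{\nu,0}}.$$
By Lemma 4 these variables are bounded in every $L^p$, and their window average is the left side of (19) up to $O(\sigma^2/w)$. It therefore suffices to show that the two-point function of $Z_n-\delta_{n0}a_h$ tends to zero when $\sigma^2\ll|k-k'|\ll1$.

*Nonzero harmonics.* Move the origin by $j=\lfloor\pi/(2|n||k-k'|)\rfloor=o(\sigma^{-2})$ sites. By (5) this multiplies $Z_n(k)$ by $e^{2inkj}$, up to $o(1)$ in $L^2$. So $\mathbb EZ_n(k)\overline{Z_n(k')}$ changes sign up to $o(1)$. By stationarity it is unchanged, and hence it tends to zero. It remains to treat $n=0$.

*Diffusion limit.* For a solution with given initial data, (14) gives
$$\ln|z_{l+1}/z_l|=-\tfrac12b_l\sin2\theta_l+\tfrac18b_l^2(1+2\cos2\theta_l+\cos4\theta_l)+O(\sigma^3).$$
Consider two such solutions, at $k$ and $k'$. By (5), $\theta_l-kl$ changes by $o(1)$ in probability over any stretch of $o(\sigma^{-2})$ sites. Taking stretches much longer than $1/|k-k'|$ shows that the averages of $e^{2i\theta}$, $e^{4i\theta}$ and $e^{2i(\theta\pm\theta')}$ vanish.

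The martingale invariance principle now applies. In the time $t=\sigma^2l/(8\sin^2k)$, the two processes $\ln|z_l|$ converge to independent copies of $\mathsf B_t+t$, where $\mathsf B$ is standard Brownian motion. The convergence is uniform in the initial phases. In sums over this scale, $u_l^2$ may be replaced by $|z_l|^2/2$.

*Truncation.* Let $u$ be the solution with wave number $q$ and $z_0=e^{i\theta}$, restricted to $|l|\le T\sigma^{-2}$. Let $X(u)$ be its center. Define
$$F(q,\theta)=\sigma\|u\|\,h(\sigma^2X(u)),\qquad\mu=\sigma^{-2}\sum_\nu\varphi\Big(\frac{k_\nu-k}{\sigma^2}\Big)R_{\nu,0}^2\,\delta_{(k_\nu,\theta_{\nu,0})}.$$
Restricting $A_\nu$ in this way changes $\|A_\nu\|h(\sigma^2X_\nu)$ by at most $C\sum_{|l|>T/\sigma^2}(1+\sigma^2|l|)A_{\nu,l}^2$. So (16) gives
$$\Big\|Z_0(k)-\int F\,d\mu\Big\|_p\le Ce^{-cT}.\tag{20}$$
Call a random function on $|q-k|\le\sigma^2$ *tame* if its supremum and its Lipschitz constant in $(q/\sigma^2,\theta)$ have all moments bounded uniformly in $\sigma$. Differentiating the transfer matrix product and using (5) shows that $F$ is tame for fixed $T$.

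*Comparison with a finite sample.* Put $N=\lfloor T_2\sigma^{-2}\rfloor$ with $T_2$ large. Let $H'$ act on $l>-N$ with a Dirichlet condition, and with the potential removed for $l\ge N$. In terms of the Dirichlet solution, its spectral density in $(-2,2)$ is $\frac2\pi u_xu_y|z_N|^{-2}dq$. This is the standard eigenfunction expansion on a half-line, and approximating spectral measures in this way goes back to Carmona [14]. The analogue of $\mu$ is
$$d\mu'=\frac2\pi\sigma^{-2}\varphi\Big(\frac{q-k}{\sigma^2}\Big)\Big|\frac{z_0}{z_N}\Big|^2\delta_{\theta_0(q)}\,dq.$$
The proof of Lemma 2 applies to $H'$, so the masses of $\mu$ and $\mu'$ have moments bounded independently of $T_2$.

For $g=c_0(q)+c_1(q)\cos2\theta+c_2(q)\sin2\theta$ with tame coefficients, we claim that
$$\mathbb E\Big|\int g\,d(\mu-\mu')\Big|\le C_g/T_2+o(1).\tag{21}$$
Indeed, $|z_0|^2g$ is a quadratic form in $(u_{-1},u_0)$. So the integral involves only the spectral measures between the sites $-1$ and $0$. For $H$ and $H'$ these agree on polynomials of degree $N$.

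Approximate the coefficients of the form, including the factor $\sigma^{-2}\varphi$, by convolution with the Jackson kernel in the variable $\arccos(\lambda/3)$. This kernel is $O(N(1+N|t|)^{-4})$. The error is therefore at most
$$Y\,T_2^{-1}\sigma^{-2}\big(1+|\lambda+2\cos k|/\sigma^2\big)^{-4},$$
where $Y$ has bounded moments. Integrating it with Lemma 2 near $-2\cos k$, and with the total mass bound elsewhere, proves (21).

Let $\vartheta(q)$ be the phase at $0$ of the solution started with $z=1$ at $-\lfloor T_1\sigma^{-2}\rfloor$, where $T_1<T_2$. It is tame for fixed $T_1$. Normalize the Dirichlet solution to modulus one at the same starting point. Since determinants are preserved, $|\sin(\theta_0-\vartheta)|$ is at most the inverse product of the two amplitudes at $0$.

Condition on the sites $l<0$, and use (15) and the diffusion limit. This gives
$$\limsup_{\sigma\to0}\mathbb E\int\sin^2(\theta-\vartheta)\,d\mu'\le\varepsilon(T_1),$$
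where $\varepsilon(T_1)\to0$ as $T_1\to\infty$, independently of $T_2$. By (21) the same holds for $\mu$, up to $C(T_1)/T_2$.

By Cauchy–Schwarz we can thus replace $F(q,\theta)$ by $F(q,\vartheta(q))$ under both measures, and then apply (21). Letting $T_2\to\infty$ and then $T_1\to\infty$,
$$\lim_{T_2\to\infty}\limsup_{\sigma\to0}\Big\|\int F\,d(\mu-\mu')\Big\|_2=0.\tag{22}$$
The passage from $L^1$ to $L^2$ uses the moment bounds, which depend only on $T$.

*The limit.* The integrand $F|z_0/z_N|^2$ is asymptotically a continuous functional of the path $\ln|z_l|$. It has bounded moments for fixed $T,T_2$. By the diffusion limit, its two-point function at $k,k'$ factorizes.

The weight $|z_0/z_N|^2$ tends to $e^{-2\mathsf B_t-2t}$. This is the Cameron–Martin density that reverses the drift to the right of the origin. With a two-sided Brownian motion put
$$\mathcal A=\int_{\mathbb R}e^{2\mathsf B_t-2|t|}dt,\qquad\mathcal X=\mathcal A^{-1}\int_{\mathbb R}t\,e^{2\mathsf B_t-2|t|}dt.$$
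Equations (20) and (22), with $T\to\infty$, now give (19) with
$$a_h(k)=\frac{4\sin k}\pi\,\mathbb E\big[\mathcal A^{1/2}h(8\mathcal X\sin^2k)\big].$$
This is positive if $h(0)>0$, because $0$ lies in the support of $\mathcal X$.

By Dufresne's identity [15], $\int_0^\infty e^{2\mathsf B_t-2t}dt$ has the law of $1/(2E)$ with $E$ standard exponential. For two independent copies, $E+E'$ has the Gamma(2) law and $E/(E+E')$ is uniform and independent of it. Hence $\mathbb E\mathcal A^{1/2}=2^{-1/2}\Gamma(3/2)\,\pi$, and $a_1(k)=\sqrt{2\pi}\sin k$. ∎

### D. Fourier transforms of the modes

Put $\hat A_\nu(q)=\sum_lA_{\nu,l}e^{iql}$. Integrals over $q$ run over one period. The eigenvalue equation reads
$$(\lambda_\nu+2\cos q)\hat A_\nu(q)=\widehat{\epsilon A_\nu}(q).\tag{23}$$

We need an almost-orthogonality estimate. Let $g_j$ be Fourier transforms of sequences supported on consecutive blocks of length $\ell$. For an interval $Q$ with $|Q|\ge1/\ell$ there is a deterministic probability measure $\pi_Q$ such that
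$$\frac1{|Q|}\int_Q\Big|\sum_jg_j\Big|^2dq\le C\sum_j\int|g_j|^2d\pi_Q.\tag{24}$$
To see this, majorize $1_Q$ by translates of the Fejér kernel of order $\ell$. Non-adjacent blocks are orthogonal with respect to that weight.

**Lemma 6.** *Let $Y(q)\ge0$ be any random function with $\sup_q\|Y(q)\|_4\le1$. Let $\Omega$ be a set of pairs $(k,q)$ with $k\le\pi/2$ regular, and let $\Omega^+$ be its enlargement by $C/\ell_k$. Then*
$$\mathbb M\Big[\int1_\Omega(k_\nu,q)|\hat A_\nu|Y\,dq\Big]\le C\iint_{\Omega^+}\frac{\sigma\,dk\,dq}{(|q|+k)\big(||q|-k|+1/\ell_k\big)}.\tag{25}$$
*The rims contribute at most $C\sigma\Lambda^{3/2}$ to $\mathbb M[\int|\hat A_\nu|Y\,dq]$. In particular,*
$$\mathbb M\Big[\int|\hat A_\nu|Y\,dq\Big]\le C\sigma\Lambda^2.\tag{26}$$

*Proof.* Take the cell at $k$, put $\ell=\ell_k$, and let $|Q|=1/\ell$. Lemma 2 gives
$$\mathbb M\Big[1_{\rm cell}\int_QY^2\Big]\le C\ell^{-2},\qquad\mathbb M\Big[1_{\rm cell}\int_Q|\hat A_\nu|^2\Big]\le C\ell^{-1}.$$
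Apply (24) to $\epsilon A_\nu$, average over the $\ell$ block offsets, and use (1). By (7) and Burkholder's inequality, the transform of one block is at most $R_{\nu,0}$ times a variable that is common to the cell and has $L^4$ norm $O(\sigma\sqrt\ell)$. Hence
$$\mathbb M\Big[1_{\rm cell}\int_Q|\widehat{\epsilon A_\nu}|^2\Big]\le C\sigma^2\ell^{-2}.$$
Now use Cauchy–Schwarz. Within $C/\ell$ of $\pm k$ take the bound on $\hat A_\nu$, and elsewhere use (23). Summing over cells and intervals gives (25).

On the lower rim use Cauchy–Schwarz with the weight $\kappa_0^2+q^2$. By (9) one factor is $O(\kappa_0^{3/2})$, and by Lemma 2 the other is $O(1)$. Finally, the $q$-integral in (25) is at most $C\sigma k^{-1}\ln(k\ell_k)$, which gives (26). ∎

**Lemma 7.** *For $0<\alpha<2/3$,*
$$\mathbb M\Big[1_{\mathcal E_\alpha}\int|\hat A_\nu|\,dq\Big]=\Big(\frac{(2-3\alpha)^2}{3\sqrt\pi}+o(1)\Big)\sigma\Lambda^2.\tag{27}$$

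*Proof.* Fix a small $\eta>0$ and consider the lower edge. By Lemma 6, at a cost $(C\eta+o(1))\sigma\Lambda^2$ we may restrict to
$$k_\nu\ge\sigma^{2/3-\eta},\qquad\sigma^{-\eta}/\ell_{k_\nu}\le\big||q|-k_\nu\big|\le\sigma^\eta k_\nu.$$
We claim that, outside a negligible fraction of modes, every dyadic shell $[\delta,2\delta]$ in this range satisfies
$$\int_\delta^{2\delta}|\widehat{\epsilon A_\nu}(k_\nu\pm t)|\frac{dt}t=\Big(\frac{\sqrt\pi}2+o(1)\Big)\sigma\ln2.\tag{28}$$
The eigenvector depends on $\epsilon$, so the central limit theorem does not apply directly. We approximate it within a small deterministic family.

*Approximation.* Put $\tau=\sigma^{-\eta/10}$, and round $k_\nu$ to a point $k$ of a grid of spacing $\sigma^{10}$. By (10), outside a set of negligible $\mathbb M$-measure, $\sum_{|l|>\tau\ell_k}|A_{\nu,l}|$ is negligible.

Cut $[-\tau\ell_k,\tau\ell_k]$ into $O(\tau^2)$ blocks of length $m=\lfloor\ell_k/\tau\rfloor$. Note that $m\delta\ge c\tau^9$. On the block starting at $x$ put $f_l=\operatorname{Re}(z_xe^{ik(l-x)})$, where $z_x$ belongs to $A_\nu$.

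Use (5) and (7) with $\rho=C\tau^{-1/2}$, high moments, and a union bound over polynomially fine grids in $k$ and $q$. Outside an event of negligible probability, on every block,
$$|A_{\nu,l}-f_l|\le\tau^{-1/3}|z_x|,\qquad\sup_q\Big|\sum_{\rm block}\epsilon_l(A_{\nu,l}-f_l)e^{iql}\Big|\le\tau^{-1/3}\sigma\sqrt m\,|z_x|.$$
Since $mk\to\infty$, it follows that $\|f\|\to1$ and $m\sum_x|z_x|^2\to2$. By (24), replacing $A_\nu$ by $f$ changes the left side of (28) by $o(\sigma)$. Round the $z_x$ to accuracy $\sigma^{10}$ as well. Then $f$ belongs to a deterministic family of at most $e^{C\tau^2\Lambda}$ sequences with these normalizations.

*Concentration.* Fix $f$ in this family, and take $q=k\pm t$ in the shell. Then
$$\max_lf_l^2\le3/m,\qquad\Big|\sum_lf_l^2e^{2iql}\Big|\le\frac C{m\delta}\to0.$$
By Lindeberg's theorem, $\sigma^{-1}\widehat{\epsilon f}(q)$ tends to a circular complex Gaussian of unit variance. Its mean modulus is $\sqrt\pi/2$. So (28) holds for $f$ in expectation.

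The integral in (28), with $f$ in place of $A_\nu$, is a convex function of $\epsilon$. By Plancherel's identity its Lipschitz constant is $L_0\le C(m\delta)^{-1/2}$. For such a function of independent variables ranging over intervals of length $W$, Talagrand's inequality [16] bounds the probability of a deviation $s$ from the mean by $C\exp(-cs^2/(L_0W)^2)$. For $s=\sigma/\tau$ this is $Ce^{-c\tau^7}$. A union bound over the family and the shells proves (28).

*Integration.* In our range $|\lambda_\nu+2\cos q|=2k_\nu t\,(1+o(1))$. There are two sides of each of the two peaks $\pm k_\nu$. By (23) and (28), a mode contributes
$$\frac{\sqrt\pi\,\sigma}{k_\nu}\Big(\ln\frac{k_\nu^3}{\sigma^2}+O(\eta\Lambda)+o(\Lambda)\Big).$$
Exceptional modes do not matter, because $\int|\hat A_\nu|\,dq\le2\pi$. By (8) and integration by parts, we may integrate against $dk/\pi$. Letting $\eta\to0$, the two edges together give
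$$\frac{2\sigma}{\sqrt\pi}\int_{\sigma^{2/3}}^{\sigma^\alpha}\ln\frac{k^3}{\sigma^2}\,\frac{dk}k=\frac{(2-3\alpha)^2}{3\sqrt\pi}\,\sigma\Lambda^2.\qquad∎$$

## IV. Overlap integrals

### A. Upper bounds

Divide the regular modes into dyadic classes $\kappa\le\sin k<2\kappa$, and treat the rims as one more class with $\kappa=\kappa_0$. By (1), the four modes enter $S$ symmetrically. Consider classes $\kappa_1\le\kappa_2\le\kappa_3\le\kappa_4$, with rims listed first.

Put $\ell=\lceil\kappa_1^2/\sigma^2\rceil$, or $\ell=\lceil1/\kappa_0\rceil$ if the first class is the rim class. We have $|I|\le\ell^{-1}\sum_x\big|\sum_{x\le l<x+\ell}\prod_jA_{\nu_j,l}\big|$. By (1), the contribution of these classes is at most
$$\ell^{-1}\,\mathbb E\sum_{\nu_1,\dots,\nu_4}\Big|\sum_{0\le l<\ell}\prod_jA_{\nu_j,l}\Big|.$$

Cover class $j$ by $O(\kappa_j\ell)$ windows of width $O(1/\ell)$, with reference wave numbers $k_j$. By (6), (17) and Hölder's inequality, four generic windows contribute at most
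$$\frac C\ell\prod_{j=1}^4\frac{\kappa_j}{\sigma\ell}\ \sum_\pm K_\ell(k_1\pm k_2\pm k_3\pm k_4).$$
The sum of $K_\ell$ over the windows of any one class is $O(\ell\Lambda)$. Summing first over the fourth class gives the bound
$$C\sigma^{-2}\Lambda\,\kappa_2^2\kappa_3^2\kappa_4.\tag{29}$$
Non-generic windows and rims multiply it by at most $\Lambda^C$. Two consequences follow.

First, for fixed $0<a<2/3$, quadruplets with at least two modes in $\mathcal E_a$ contribute
$$O(\sigma^{-2+2a}\Lambda^C).\tag{30}$$

Second, let $\alpha<1/11$. Non-generic modes outside $\mathcal E_\alpha$ lie within $C\sigma^{1/10}$ of $\pi/2$. Quadruplets containing one of them and no mode of $\mathcal E_\alpha$ contribute $O(\sigma^{-2+1/10}\Lambda^C)$. If that mode is the fourth, one sums $K_\ell$ over the third class instead. There are $O(1+\alpha\Lambda)$ values of $\kappa_1$ outside $\mathcal E_\alpha$. So (29) gives, with $C$ independent of $\alpha$,
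$$0\le S-S_\alpha\le C\sigma^{-2}\Lambda(1+\alpha\Lambda).\tag{31}$$

### B. One edge mode and three inner modes

Fix $0<\alpha<2/3$ and put $a=\alpha/20$. Call the modes outside $\mathcal E_a$ *inner*. By (30) and symmetry,
$$S_\alpha=4\,\mathbb M\Big[1_{\mathcal E_\alpha}\sum_{\nu_2,\nu_3,\nu_4\ \rm inner}|I_{\nu\nu_2\nu_3\nu_4}|\Big]+o(\sigma^{-2}).\tag{32}$$

*Plane-wave replacement.* Put $L=\lfloor\sigma^{-2+\alpha}\rfloor$ and $w=\sigma^{2-\alpha/2}$. The decay length of the edge modes in (10) is $O(\sigma^{-2+2\alpha})$. By (10) and (18), restricting each overlap to $|l|\le L$ has a negligible cost.

For each inner mode insert $1=w^{-1}\int1(|k_{\nu_j}-k_j|\le w/2)\,dk_j$. Use $k_j$ as its reference wave number, and let $R_j,\theta_j$ be its amplitude and phase at the site $-L$. Lemma 1 applies to the three inner modes on $[-L,L]$ with $\rho=\sigma^{\alpha/3}$. Write $s\cdot k=\sum_{j=2}^4s_jk_j$ for $s\in\{\pm1\}^3$.

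Replace the tensor product $B$ by the identity, and extend the sum back to all $l$ at negligible cost. The overlap becomes
$$\frac18R_2R_3R_4\sum_se^{is\cdot(\theta+kL)}\hat A_\nu(s\cdot k).\tag{33}$$
By Fourier inversion for $A_\nu$, the error of the replacement is at most
$$CR_2R_3R_4\sum_s\int|\hat A_\nu(q)|\ \sup\Big\|\sum_{l=0}^{2L}e^{i(s\cdot k-q)l}(B_l-1)\Big\|\,dq.$$
After summation over the inner modes and integration over the $k_j$, this has the form $\int|\hat A_\nu|Y\,dq$. By (6) and (17), $\|Y(q)\|_4\le\rho\sigma^{-3}\Lambda^C$. By (26) its mean is $o(\sigma^{-2})$.

*Separation of the signs.* Let $q_0=0$ for the lower edge and $q_0=\pi$ for the upper edge. By (17), the weight
$$\int d^3k\ \delta_{2\pi}(s\cdot k-q)\prod_{j=2}^4\Big(w^{-1}\sum_{\nu_j}R_j\Big)\tag{34}$$
has $L^4$ norm $O(\sigma^{-3})$. The logarithmic loss near $k_j=\pi/2$ is confined to strips of width $O(\sigma^{1/10})$. By Lemma 6 we may therefore set $\hat A_\nu(q)$ to zero for $|q-q_0|>\sigma^{\alpha/2}$, at a cost $O(\sigma^{-2}\Lambda^{3/2})$.

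Now at most one pair $\pm s$ contributes to (33). Indeed, if $s'\ne\pm s$, then one of $s\pm s'$ has exactly one nonzero entry. If both pairs contributed, we would have $\sin k_j\le\sigma^{\alpha/2}$ for that entry, which is impossible for an inner mode. The modulus of (33) is thus
$$\frac18R_2R_3R_4\sum_s|\hat A_\nu(s\cdot k)|\,|\cos(\phi_s+s\cdot\theta)|,$$
where $\phi_s$ depends only on the edge mode and on the reference wave numbers.

*Averaging over the inner modes.* The function $|\cos|$ has mean $2/\pi$ and an absolutely convergent Fourier series in even harmonics. For each harmonic the sum over $\nu_2,\nu_3,\nu_4$ factorizes. By Lemma 5,
$$\sup_\phi\Big|\frac{\sigma^3}{w^3}\sum_{\nu_2,\nu_3,\nu_4}R_2R_3R_4|\cos(\phi+s\cdot\theta)|-\frac2\pi(2\pi)^{3/2}\prod_{j=2}^4\sin k_j\Big|\to0$$
in $L^4$. This is uniform when all $k_j$ stay at distance at least $\eta$ from $\{0,\pi/2,\pi\}$. The remaining $k_j$ contribute $(C\eta+o(1))\sigma^{-3}$ to the norm of (34).

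The estimate (26) allows arbitrary dependence between the weight and the edge mode. These errors therefore total $(C\eta+o(1))\sigma^{-2}\Lambda^2$. Letting $\eta\to0$ in (32),
$$S_\alpha=\frac{(2\pi)^{3/2}}{\pi\sigma^3}\,\mathbb M\Big[1_{\mathcal E_\alpha}\int_{|q-q_0|\le\sigma^{\alpha/2}}|\hat A_\nu(q)|J(q)\,dq\Big]+o(\sigma^{-2}\Lambda^2),$$
where
$$J(q)=\iint_{[-\pi,\pi]^2}|\sin x\,\sin y\,\sin(q-x-y)|\,dx\,dy.$$

The function $J$ is continuous. If $x+y+z=\pi$, then $4\sin x\sin y\sin z=\sin2x+\sin2y+\sin2z$. The integral of $\sin x\sin y\sin(x+y)$ over the triangle $x,y>0$, $x+y<\pi$ is therefore $3\pi/8$. There are eight such triangles, so $J(0)=J(\pi)=3\pi$.

Lemma 6 removes the cutoff in $q$, and Lemma 7 gives
$$S_\alpha=\Big(8\sqrt2\,\pi\Big(1-\frac{3\alpha}2\Big)^2+o(1)\Big)\frac{\Lambda^2}{\sigma^2}.$$
Combine this with (31), let $\alpha\to0$, and insert $\sigma^2=W^2/12$. This proves (2).

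### C. Average within a localization volume

By (1), the numerator of $\langle I\rangle_V$ is at most $VS$. For a lower bound insert $1\ge\sum_{V/3<x<2V/3}A_{\nu_1,x}^2$. The numerator is then at least
$$\frac V4\,\mathbb M\Big[\sum_{\nu_2,\nu_3,\nu_4}|I|\ 1(\text{all four centers lie in }(-V/3,V/3))\Big].$$

Keep only $\nu\in\mathcal E_{1/3}$ and inner partners. By (10) and (18), the condition on $X_\nu$ has a negligible cost. Bound each other indicator from below by $h(\sigma^2(X_{\nu_j}+L))$, with $h(0)>0$ and $h$ supported in $[-v/48,v/48]$. The argument of Sec. IV B applies with $a_h>0$ in place of $a_1$. So the numerator is of order $V\sigma^{-2}\Lambda^2$.

For the denominator, (1) gives $\mathbb EN_V=V$, and hence $\mathbb EN_V^4\ge V^4$. For the reverse bound we use $\mathbb M[X_\nu^8]\le C\sigma^{-16}$. On generic cells this follows from $X_\nu^8\le\sum_ll^8A_{\nu,l}^2$, Lemma 2 and (16). The other modes have $\mathbb M$-measure $O(\sigma^{1/10})$ by (8). They are covered by Cauchy–Schwarz, since (10) gives $\mathbb M[X_\nu^{16}]\le C(\Lambda/\sigma^2)^{16}$.

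Write $N_V=\sum_x\sum_\nu A_{\nu,x}^21(X_\nu\in[0,V))$. Each inner sum is at most one. At distance $d$ from the interval its $L^4$ norm is at most $(\mathbb M[X_\nu^8]/d^8)^{1/4}\le C\sigma^{-4}d^{-2}$. Thus
$$\|N_V\|_4\le CV+C\sigma^{-4}/V\le C_vV.$$
This proves (3) and completes the proof of the theorem. ∎

## V. Discussion

### A. Comparison with earlier estimates

The exponent of $\langle I\rangle_V$ is exactly four, so $W^3$ and $W^{3.4}$ are not asymptotic laws. The perturbative estimate of [1] has the right power but misses one logarithm. It assigns the same localization length to all modes, whereas the second logarithm comes from the dependence $\xi\propto\sin^2k$.

If all four energies are confined to a fixed compact part of $(-2,2)$, Eq. (29) bounds their contribution by $O(W^{-2}|\ln W|)$. This is consistent with the estimates of [1,3] for that part of the spectrum. We have not proved a matching lower bound for this restricted sum.

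A function $W^4\ln^2(W_0/W)$ has the local exponent $4-2/\ln(W_0/W)$, which approaches four very slowly. It equals $3.4$ at $W_0/W\approx28$. This suggests an explanation of the fit in [1], but the theorem does not determine the subleading terms needed for a quantitative comparison.

### B. Spreading and two interacting particles

The heuristic relations used in [1] are $m_2\sim\beta^{4/3}V^{8/3}\langle I\rangle^{2/3}t^{1/3}$ for the second moment of a packet, and $V_2/V\sim\langle I\rangle^2V^4$ for the two-particle localization volume. Inserting (3) would give the spreading prefactor $W^{-8/3}|\ln W|^{4/3}$ and $V_2\sim V\ln^4V$.

We do not prove these relations, and the theorem gives a reason to treat them with caution. By (8), the set $\mathcal E_\alpha$ holds only a fraction $O(W^\alpha)$ of the modes. By (2), for small $\alpha$ it takes part in almost all of the total coupling. The mean absolute overlap therefore does not describe the interaction of typical modes near the band center.

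## VI. Conclusion

We have obtained the leading weak-disorder asymptotics of the total four-mode coupling in the Anderson chain, including its constant. The mean absolute overlap within a localization volume is of order $W^4\ln^2W$. One logarithm comes from the momentum tails of a localized mode. The other comes from the range of localization lengths between the interior of the band and its edges.
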